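\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage[letterpaper, margin = 1in]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dil}{\operatorname{dil}}
\newcommand{\dist}{\operatorname{dist}}

\title{Hardness Results for Minimum Dilation Trees and Tree Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tree approximation problems ask for a single tree whose distances resemble those between $n$ given points. A minimum dilation tree has to be a spanning tree of the points, while a tree embedding may use additional vertices and arbitrary edge lengths. In both cases no distance may shrink, and the largest factor by which a distance grows is to be minimized.

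Eppstein asked in 2000 whether minimum dilation trees can be computed or approximated in polynomial time. The exact problem is NP-hard, and for points in the plane a sublinear approximation ratio was reached only recently. To our knowledge a constant ratio had not been excluded for either problem, even on arbitrary metrics. We prove that both are NP-hard to approximate within a factor of $n^{1/2-\epsilon}$, already for points in the Euclidean plane with polynomially bounded integer coordinates. The reduction loosely resembles the layer approach that Eube and R\"oglin developed for connected clustering.

The hardness persists if many additional edges are allowed. For every fixed $\gamma<1$, the minimum dilation of a graph with at most $n-1+n^\gamma$ edges is NP-hard to approximate within a factor of $n^{(1-\gamma)/2-\epsilon}$.
\end{abstract}

\section{Introduction}

Representing the distances between data points by a tree is a basic task in several areas. In network design a tree is the cheapest kind of network that connects all sites, and one would like its routes to be almost as short as the direct connections. In numerical taxonomy one measures distances between species and looks for a tree that explains them. Some point sets are far from every tree: $n$ equally spaced points on a cycle force an error of factor $\Omega(n)$ \cite{rabinovich1998lower}. It is therefore natural to ask for a tree that is nearly as good as the best tree for the given input.

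There are two standard versions of this task. In the \emph{minimum dilation tree} problem one chooses a spanning tree of the points, and each edge is as long as the distance between its endpoints. In the \emph{minimum distortion tree embedding} problem one may add further vertices and choose the edge lengths freely, as long as no distance shrinks. The objective is in both cases the largest ratio between the tree distance and the original distance of two points. By a theorem of Gupta \cite{gupta2001steiner}, the two optima differ by a factor of at most $8$.

Eppstein \cite{eppstein2000spanning} asked whether a minimum dilation tree of a set of points in the plane, or an approximation of it, can be found in polynomial time. Cheong et al.\ \cite{cheong2008computing} showed that the exact problem is NP-hard (see also \cite{giannopoulos2010computing}). A minimum spanning tree has dilation at most $n-1$, and only this year de Berg et al.\ \cite{deberg2026sublinear} obtained a sublinear approximation ratio in the plane. For general metrics, B\u{a}doiu et al.\ \cite{badoiu2007approximation} compute a tree embedding with distortion $(c\log n)^{O(\sqrt{\log\Delta})}$, where $c$ is the optimum and $\Delta$ is the ratio between the largest and the smallest distance. Nayyeri and Raichel \cite{nayyeri2019viewing} gave an approximation scheme whose running time is polynomial if $c$ and the doubling dimension are constant and $\Delta$ is polynomial. On the negative side, the work of Agarwala et al.\ \cite{agarwala1999approximability} rules out a small constant factor for general metrics (see the discussion in \cite{dragan2025graph}). We are not aware of a super-constant lower bound for either problem.

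Many closely related problems do admit constant approximations. This holds for the shortest path metrics of unweighted graphs \cite{badoiu2007approximation,chepoi2012constant}, for the maximum additive error \cite{agarwala1999approximability} and for the total additive error \cite{cohen2021fitting}. The best ultrametric can even be found exactly \cite{farach1995robust}. Polynomial lower bounds are known for embeddings into the line \cite{badoiu2005low} and into $\mathbb{R}^d$ \cite{matousek2010inapproximability}, but a tree can branch arbitrarily and is much less confining than these spaces. The lower bounds for tree spanners of graphs \cite{emek2008approximating,liebchen2008zoo} rely on the tree being restricted to the edges of the input graph, whereas here any two points may be joined. We show that, despite this freedom, neither problem has an $n^{1/2-\epsilon}$-approximation unless P = NP, not even in the plane. In particular, no constant or polylogarithmic factor is possible in Eppstein's question.

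Our reduction has parallels with a recent result on connected clustering, where one is given a metric together with a connectivity graph that is unrelated to it. A gadget with two centers \cite{ge2008joint,drexler2024connected} shows that connected $k$-center is NP-hard, but the triangle inequality limits its gap to a constant. Eube and R\"oglin \cite{eube2025new} made the gap unbounded by adding layers, in such a way that a satisfiable formula pays for none of them and an unsatisfiable one pays for all of them. We adopt the view of connectivity as separate from the metric, and our reduction also has a gadget and layers. Since our input has no connectivity graph, we have to create one out of points, and our layers are length scales and not nested copies of the gadget.

Finally we consider graphs with $k$ edges more than a tree. Aronov et al.\ \cite{aronov2008sparse} proved that dilation $O(n/(k+1))$ can always be achieved in the plane. For $k=n^\gamma$ we show that the optimum cannot be approximated within roughly the square root of this bound.

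\subsection{Definitions}

We write $[k]=\{1,\ldots,k\}$ and denote the coordinates of a point $p\in\mathbb{R}^2$ by $x(p)$ and $y(p)$. For a graph $H$ with edge lengths, $d_H$ is its shortest path metric.

\begin{definition}[Dilation]
Let $P\subseteq\mathbb{R}^2$ be a set of $n$ points and let $H$ be a connected graph with vertex set $P$ in which every edge $\{p,q\}$ has length $\|p-q\|$. The \emph{dilation} of $H$ is the maximum of $d_H(p,q)/\|p-q\|$ over all distinct $p,q\in P$. We denote the minimum dilation of a spanning tree of $P$ by $\dil(P)$.
\end{definition}

As usual, edges are allowed to cross or overlap, and this does not create new vertices.

\begin{definition}[Tree Embedding]
A \emph{tree embedding} of $P$ with distortion at most $\alpha$ is a tree $T$ with positive edge lengths whose vertex set contains $P$ and which satisfies
\begin{equation*}
\|p-q\|\le d_T(p,q)\le\alpha\|p-q\|\qquad\text{for all }p,q\in P.
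\end{equation*}
We denote the infimum of all $\alpha$ for which such a tree exists by $\dist(P)$.
\end{definition}

The additional vertices of $T$ are abstract and need not correspond to points of the plane. By the triangle inequality, every spanning tree is a tree embedding:

\begin{observation}\label{obs:compare}
For every point set $P$ it holds that $\dist(P)\le\dil(P)$.
\end{observation}

\subsection{Outline and Our Results}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Problem & Earlier hardness & New hardness & Theorem\\
\hline
Minimum dilation tree & exact solution \cite{cheong2008computing} & $n^{1/2-\epsilon}$ & \ref{thm:trees}\\
\hline
Tree embedding & constant, general metrics \cite{agarwala1999approximability} & $n^{1/2-\epsilon}$ & \ref{thm:trees}\\
\hline
At most $n-1+n^\gamma$ edges & exact solution \cite{cheong2008computing,giannopoulos2010computing} & $n^{(1-\gamma)/2-\epsilon}$ & \ref{thm:edges}\\
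\hline
\end{tabular}
\caption{Summary of the results. All new bounds hold in the Euclidean plane and only assume P $\neq$ NP. The earlier results in the last row treat the number of edges as part of the input.}\label{tab:results}
\end{table}

Table~\ref{tab:results} lists our results, and Section~\ref{sec:techniques} explains the ideas behind them informally. Section~\ref{sec:hardness} contains the reduction and the proof of our main result:

\begin{restatable}{theorem}{ThmTrees}\label{thm:trees}
For every $\epsilon>0$ it is NP-hard to approximate $\dil(P)$ or $\dist(P)$ within a factor of $n^{1/2-\epsilon}$, even if $P\subseteq\mathbb{Z}^2$ and all coordinates are polynomially bounded in $n$. Moreover, unless P = NP, no polynomial time algorithm computes a tree embedding with distortion $O(\dist(P)^{2-\epsilon})$.
\end{restatable}

The same bounds follow for general metrics and for every higher dimension. In Section~\ref{sec:edges} we transfer the result to graphs that may contain cycles:

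\begin{restatable}{theorem}{ThmEdges}\label{thm:edges}
Let $0\le\gamma<1$ and $\epsilon>0$. For $n$ points in the plane, it is NP-hard to approximate the minimum dilation of a graph with at most $n-1+n^\gamma$ edges within a factor of $n^{(1-\gamma)/2-\epsilon}$.
\end{restatable}

This paper contains lower bounds only, and we do not prove that the exponents are optimal. The proofs use no earlier result apart from the NP-hardness of 3-SAT.

\section{Our techniques}\label{sec:techniques}

\subsection{Hardness of approximation for trees}

\subsubsection{Creating a connectivity graph out of points}

Suppose that we place points densely along a curve. If the distortion is small, consecutive points stay close in the tree, and so the curve behaves like a walk in the tree. Densely sampled curves are a well-known source of lower bounds for embeddings \cite{rabinovich1998lower,badoiu2005low,matousek2010inapproximability}. For us they play the role of the connectivity graph in connected clustering. Our curves run inside a long and thin strip, and the distance between two neighboring curves is so much larger than the spacing of the points that it imposes no relevant constraint. In this sense the connections are independent of the metric.

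We lay several curves, called \emph{wires}, between two points $s$ and $t$. A tree has only one path from $s$ to $t$, so every wire has to pass through all of this path. The remaining parts of a wire must be folded into dead ends of the tree.

\subsubsection{Modeling a formula with two centers}

The points $s$ and $t$ take the place of the two centers in the gadget of \cite{ge2008joint,drexler2024connected}. The wire of a clause crosses the strip five times: once from left to right for each literal, with two return trips in between. One literal line can be laid on the path from $s$ to $t$. Each of the other two is then folded together with a return line and assigned to $s$ or to $t$. In this way the tree selects one literal of every clause.

It remains to prevent that a variable and its negation are both selected, as in the classical problem of finding a path that avoids forbidden pairs \cite{gabow1976two}. So far nothing forbids this. The strip is thin, so all points can be attached cheaply to one common line, whether or not the formula is satisfiable.

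\subsubsection{Adding layers}

For each pair of contradicting literal lines we reserve a column of the strip and mark one point, a \emph{pin}, on both lines. We surround each pin with $L$ nested layers. From one layer to the next inner one, both the extent of the layer and the spacing of its points are halved, as in a Whitney decomposition.

If the formula is satisfiable, at most one of the two lines is selected. The path from $s$ to $t$ follows that line exactly through the column, and the layers cost nothing. Otherwise some part of the path has to serve both lines. The outer layers cannot do this, because their points are too far from the pin compared with their spacing. The conflict is thus pushed through all layers to the innermost one, where the distance between the two lines is $4^L$ times the spacing. This yields distortion $\Omega(4^L)$, compared with about $2^L$ for a satisfiable formula.

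In the construction of Eube and R\"oglin \cite{eube2025new}, a Ramsey-type lemma on tensors locates the subinstance that fails next, and the resulting growth of the instance limits the gap to $\Omega(\log^* k)$. We need no such lemma, since the conflict always moves towards the pin. Each layer around a pin contains only $O(4^L)$ points, which is the reason for the exponent $1/2$.

\subsection{Graphs with additional edges}

To pass from given centers to free centers, Eube and R\"oglin \cite{eube2025new} take more copies of the instance than there are centers. The same counting argument handles additional edges. We use more copies of our point set than there are additional edges, and we place them far apart. Then at least one copy has to be spanned by a tree.

\section{Hardness of approximation for trees}\label{sec:hardness}

We reduce from 3-SAT. Let $\phi$ be a formula with variables $u_1,u_2,\ldots$ and clauses $Y_1,\ldots,Y_m$. We may assume that every clause consists of three literals on three different variables, and we list them by increasing variable index.

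A \emph{conflict} is a pair consisting of a positive and a negative occurrence of the same variable. Let $K$ be the number of conflicts. As there are $3m$ occurrences, we have $K\le 9m^2/4$. We assume $K\ge1$, since $\phi$ is otherwise trivially satisfiable. We number the conflicts from $1$ to $K$ such that the indices of their variables are non-decreasing.

The construction depends on the number $L$ of layers, which can be any integer with $2^L\ge5m$. We set
\begin{equation*}
R=2^L,\qquad h=5m,\qquad W=2KR.
\end{equation*}

We first describe the connectivity graph $G$. It is a subgraph of the integer grid, all of its edges have length $1$, and it has three parts (see Figure~\ref{fig:construction}):
\begin{itemize}
\item \textbf{Lines:} For every $y\in[h]$ there is a horizontal path from $(0,y)$ to $(W,y)$. For $i\in[5]$ the line at height $5(j-1)+i$ is called line $i$ of the clause $Y_j$. Lines $1$, $3$ and $5$ are the \emph{literal lines} and represent the first, second and third literal of the clause. Lines $2$ and $4$ are the \emph{return lines}.
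\item \textbf{Turns:} In every clause, the right endpoints of lines $1$ and $2$ are joined by an edge, and so are those of lines $3$ and $4$. The left endpoints of lines $2$ and $3$ are joined by an edge, and so are those of lines $4$ and $5$.
\item \textbf{Frame:} There is a vertical path from $s=(-1,1)$ to $(-1,h)$ and one from $t=(W+1,1)$ to $(W+1,h)$. In every clause, a horizontal edge joins the left endpoint of line $1$ to the left path, and another one joins the right endpoint of line $5$ to the right path.
\end{itemize}
The \emph{wire} of a clause is the path in $G$ that starts in $s$, climbs the left side of the frame, runs through the five lines of the clause in order and descends the right side of the frame to $t$. It traverses the literal lines from left to right and the return lines from right to left.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.9,yscale=0.4]
\foreach \x in {4,8} {\draw[gray,dashed] (\x,0.3)--(\x,10.7);}
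\draw (-0.5,1)--(-0.5,10);
\draw (12.5,1)--(12.5,10);
\foreach \b in {0,5} {
  \draw (-0.5,\b+1)--(12,\b+1)--(12,\b+2)--(0,\b+2)--(0,\b+3)
        --(12,\b+3)--(12,\b+4)--(0,\b+4)--(0,\b+5)--(12.5,\b+5);
}
\foreach \x/\y in {2/1,2/6,6/3,6/8,10/5,10/10} {
  \draw[line width=1.6pt] (\x-1,\y)--(\x+1,\y);
  \node[circle,fill,inner sep=2pt] at (\x,\y) {};
}
\node[left] at (-0.5,1) {$s$};
\node[right] at (12.5,1) {$t$};
\node[left] at (-0.9,3) {$Y_1$};
\node[left] at (-0.9,8) {$Y_2$};
\node at (2,-0.2) {$c_1$};
\node at (6,-0.2) {$c_2$};
\node at (10,-0.2) {$c_3$};
\end{tikzpicture}
\caption{The graph $G$ for $(u_1\lor u_2\lor u_3)\land(\overline{u}_1\lor\overline{u}_2\lor\overline{u}_3)$, not to scale. Dashed lines separate the columns, dots are pins, and the bold parts belong to the layers $0,\ldots,L-1$.}\label{fig:construction}
\end{figure}

Next we add the layers. For $k\in[K]$, \emph{column} $k$ consists of all points with $2(k-1)R\le x<2kR$, and points with $x=W$ also count as part of column $K$. The middle of column $k$ is $c_k=(2k-1)R$. On each of the two literal lines that form conflict $k$, we call the vertex with $x=c_k$ a \emph{pin}.

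Consider an edge of $G$. Suppose that for some $\lambda\in\{0,\ldots,L-1\}$ the edge lies on the same line as a pin and both of its endpoints have distance at most $2^\lambda$ from that pin. Then the \emph{layer} of the edge is the smallest such $\lambda$. All other edges have layer $L$. We subdivide every edge of layer $\lambda$ into $2^{2L-\lambda}$ equal pieces. These pieces are called \emph{steps}, and they inherit the layer of the edge. Thus
\begin{equation}\label{eq:step}
\text{a step of layer $\lambda$ has length } 2^\lambda/R^2.
\end{equation}
The point set $P$ consists of the endpoints of all steps. We record the properties of the layers that we need:

\begin{observation}\label{obs:layers}
The following statements hold.
\begin{enumerate}
\item If a line has a pin in column $k$ and $p$ lies on a step of layer $\lambda\ge1$ of this line, then $|x(p)-c_k|\ge2^{\lambda-1}$.
\item A step of layer less than $L$ lies on a line with a pin, at distance at most $R/2$ from that pin.
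\item Every line contains a point of $P$ for each multiple of $1/R$ in $[0,W]$. If it has no pin in column $k$, it contains no other points of $P$ in that column.
\end{enumerate}
\end{observation}

For the first statement, note that $c_k$ and $2^{\lambda-1}$ are integers. A grid edge that contains a point at distance less than $2^{\lambda-1}$ from the pin therefore has both endpoints within distance $2^{\lambda-1}$ of it, and its layer is at most $\lambda-1$. The other two statements follow directly from the construction.

We begin the analysis with unsatisfiable formulas. Here the bound holds for arbitrary tree embeddings:

\begin{lemma}\label{lem:lower}
If $\phi$ is not satisfiable, then $\dist(P)\ge R^2/4$.
\end{lemma}

\begin{proof}
Suppose that $T$ is a tree embedding of $P$ with distortion at most $\alpha<R^2/4$. We regard the edges of $T$ as intervals, so that $d_T$ is also defined for their interior points. The \emph{trace} of a step is the path in $T$ between its two endpoints. By \eqref{eq:step}, the trace of a step of layer $\lambda$ is shorter than $2^\lambda/4$.

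We extend the $x$-coordinate to all points $z$ of $T$ by the standard formula \cite{mcshane1934extension}
\begin{equation*}
\xi(z)=\min_{p\in P}\big(x(p)+d_T(p,z)\big).
\end{equation*}
By the triangle inequality, $|\xi(z)-\xi(z')|\le d_T(z,z')$ for all $z,z'$. For $p,q\in P$ we have $x(q)\le x(p)+d_T(p,q)$ because $T$ does not shrink distances, and hence $\xi(q)=x(q)$. Consequently, if $z$ lies on the trace of a step of layer $\lambda$ and $p$ is an endpoint of this step, then
\begin{equation}\label{eq:trace}
|x(p)-\xi(z)|\le d_T(p,z)<2^\lambda/4\le R/4.
\end{equation}

Along the path from $s$ to $t$ in $T$, the function $\xi$ changes continuously from $-1$ to $W+1$. Let $z_k$ be the first point of this path with $\xi(z_k)=c_k$. Since $c_1<\dots<c_K$, the points $z_1,\ldots,z_K$ appear on the path in this order. We say that a line \emph{reaches} $z_k$ if the trace of one of its steps contains $z_k$.

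We claim that at most one of the two lines of conflict $k$ reaches $z_k$. Consider a step on one of these lines whose trace contains $z_k$. Let $\lambda$ be its layer and let $p$ be one of its endpoints. By \eqref{eq:trace} we have $|x(p)-c_k|<2^{\lambda-2}$, which by the first part of Observation~\ref{obs:layers} is only possible for $\lambda=0$. So $d_T(p,z_k)<1/4$. If both lines reached $z_k$, we would obtain points $p$ and $p'$ on different lines with $d_T(p,p')<1/2$. This contradicts $\|p-p'\|\ge1$ and proves the claim.

We say that a literal line is \emph{blocked} by conflict $k$ if it belongs to this conflict and does not reach $z_k$. By the claim, every conflict blocks at least one of its two lines. The literals of the lines that are not blocked by any conflict can therefore all be set to true simultaneously. As $\phi$ is not satisfiable, there is a clause whose lines $1$, $3$ and $5$ are all blocked, say by the conflicts $k_1$, $k_2$ and $k_3$, respectively. Both the literals of the clause and the conflicts are sorted by variable, so $k_1<k_2<k_3$.

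Now we follow the wire of this clause. The traces of its steps form a walk from $s$ to $t$ in $T$, and this walk contains the entire path from $s$ to $t$. For $i\in[3]$ let $e_i$ be the first step of the wire whose trace contains $z_{k_i}$. For $i\in[2]$, the traces of the steps up to and including $e_{i+1}$ form a connected set that contains $s$ and $z_{k_{i+1}}$, and thus also $z_{k_i}$. Hence $e_i$ does not come after $e_{i+1}$ on the wire.

By \eqref{eq:trace}, the $x$-coordinates of the endpoints of $e_i$ differ from $c_{k_i}$ by less than $R/4$. In particular $e_i$ is not part of a turn or of the frame, so it lies on some line $a_i\in[5]$ of the clause. These numbers have three properties:
\begin{itemize}
\item We have $a_1\le a_2\le a_3$, because the wire visits the lines in order.
\item We have $a_1\ne1$, $a_2\ne3$ and $a_3\ne5$, because these lines are blocked by $k_1$, $k_2$ and $k_3$.
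\item If $a_i=a_{i+1}$, then this line is not a return line. Indeed, $c_{k_{i+1}}-c_{k_i}\ge2R$, so $e_{i+1}$ lies strictly to the right of $e_i$. On a return line it would come before $e_i$.
\end{itemize}
The second property gives $a_1\ge2$. Then $a_2=2$ is excluded by the third property and $a_2=3$ by the second, so $a_2\ge4$. In the same way $a_3=4$ and $a_3=5$ are excluded, and we have reached a contradiction.
\end{proof}

For a satisfiable formula we can avoid paying for the layers, and we do not even need additional vertices:

\begin{lemma}\label{lem:upper}
If $\phi$ is satisfiable, then $P$ has a spanning tree with dilation at most $30m^2R$ in which all distances are at most $11KR$.
\end{lemma}

\begin{proof}
We fix a satisfying assignment and \emph{select} in every clause one literal line whose literal is true. No two selected lines form a conflict, so in each column at most one selected line has a pin. If there is such a line, it is the \emph{carrier} of the column. Otherwise the carrier is the selected line of $Y_1$. Below, the words ``above'' and ``below'' always compare a line with the selected line of its own clause.

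We first build a part of the tree $T$ that we call the \emph{skeleton}. In each column we take the points of $P$ that lie on its carrier. We sort all of these points by their $x$-coordinate and join consecutive ones. The resulting path is the \emph{backbone}, and we denote its left and right end by $b_0$ and $b_1$. Then we add every literal line that is not selected, together with all of its steps. If the line lies below, we join its left endpoint to $b_0$. If it lies above, we join its right endpoint to $b_1$. The skeleton is a tree.

Every other point of $P$ becomes a leaf that is attached to a point of the skeleton, called its \emph{foot}. A point of the skeleton is its own foot. The remaining feet are chosen as follows:
\begin{itemize}
\item The foot of a point on a selected line is the backbone point with the same $x$-coordinate. This point exists by the third part of Observation~\ref{obs:layers}, since a selected line has no pin in a column of which it is not the carrier.
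\item The \emph{partner} of return line $r\in\{2,4\}$ is line $r-1$ if line $r$ lies below, and line $r+1$ if it lies above. The partner is a literal line that is not selected. The foot of a point on a return line is the point on its partner with the same $x$-coordinate. It exists because return lines have no pins.
\item An interior point of a turn gets the same foot as the lower endpoint of the turn.
\item All points with $x<0$ have foot $b_0$, and all points with $x>W$ have foot $b_1$.
\end{itemize}
This completes the spanning tree $T$. Every point has distance at most $h$ from its foot. Moreover, the construction has the following property:
\begin{itemize}
\item[$(*)$] If a literal line is selected or lies below, the foot of its left endpoint has tree distance at most $h$ from $b_0$. If it is selected or lies above, the foot of its right endpoint has tree distance at most $h$ from $b_1$.
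\end{itemize}

We now bound the tree distance between the endpoints of a step. A step of layer less than $L$ lies on a literal line, in the interior of a column in which this line has a pin. The line is either not selected or it is the carrier of the column. In both cases the step is an edge of $T$.

For a step of layer $L$ we claim that the feet of its endpoints have tree distance at most $2h$. We distinguish where the step lies:
\begin{itemize}
\item On a literal line that is not selected, or on a return line, the two feet have tree distance $1/R$.
\item On a selected line, the feet are backbone points whose $x$-coordinates differ by $1/R$. Between them the backbone changes its line at most once, so their tree distance is at most $1/R+(h-1)\le h$.
\item Every turn joins a return line $r$ with one of its two neighbors, and it suffices to compare the feet of the two ends of the turn. If the neighbor is the partner, these feet coincide. Otherwise suppose first that line $r$ lies below. Then the turn joins the left endpoints of lines $r$ and $r+1$. The former has the same foot as the left endpoint of line $r-1$. Since line $r-1$ lies below and line $r+1$ is selected or lies below, both feet are within tree distance $h$ of $b_0$ by $(*)$. If line $r$ lies above, the turn joins the right endpoints of lines $r-1$ and $r$, and in the same way both feet are within tree distance $h$ of $b_1$.
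\item On the frame, the two feet coincide unless the step ends in the left endpoint of line $1$ or in the right endpoint of line $5$ of a clause. Line $1$ never lies above and line $5$ never lies below, so $(*)$ bounds the tree distance by $h$.
\end{itemize}
Adding the two leaf edges, we find that the endpoints of a step of layer $L$ have tree distance at most $4h$. The step has length $1/R$. Hence no step of any layer is stretched by more than a factor of $4hR$.

Next we bound all distances in $T$. The backbone has length at most $W+Kh$. Apart from it, a path in $T$ uses at most two leaf edges and at most two literal lines that are not selected, each with the edge that attaches it. Since $h\le R$, its length is at most
\begin{equation*}
(W+Kh)+2h+2(W+h)=6KR+(K+4)h\le11KR.
\end{equation*}

Finally let $p,q\in P$ be distinct, and choose an edge of $G$ containing $p$ and one containing $q$. If these two grid edges are disjoint, then $\|p-q\|\ge1$, and the pair is stretched by at most $11KR\le25m^2R$. Otherwise the edges are equal or share an endpoint. Then $p$ and $q$ are connected by a sequence of steps of total length at most $\sqrt2\,\|p-q\|$, and the pair is stretched by at most $\sqrt2\cdot4hR\le30mR$. This proves the lemma.
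\end{proof}

It remains to count the points:

\begin{lemma}\label{lem:size}
The number $n$ of points in $P$ satisfies $KR^2\le n=O(m^3LR^2)$, and $P$ can be computed in time polynomial in $m$ and $R$. After scaling by $R^2$, all coordinates are integers of absolute value at most $n^2$.
\end{lemma}

\begin{proof}
The lines consist of $hW=10mKR$ edges, and the turns and the frame consist of at most $16m$ edges. Each edge is split into at least $R$ steps, which gives $n\ge10mKR^2$. An edge of layer $L$ is split into exactly $R$ steps, so there are $O(mKR^2)$ steps of this layer. Around each of the $2K$ pins there are $2$ edges of layer $0$ and $2^\lambda$ edges of layer $\lambda$ for $1\le\lambda\le L-1$. Together they contain $(L+1)R^2$ steps. With $K=O(m^2)$ we obtain $n=O(m^3LR^2)$, and the points can be listed directly from the construction. All coordinates are multiples of $1/R^2$ with absolute value at most $W+1\le3KR$, and $3KR^3\le n^2$.
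\end{proof}

Scaling changes neither $\dil(P)$ nor $\dist(P)$. We can now choose the number of layers and combine the three lemmas:

\ThmTrees*

\begin{proof}
We may assume that $\epsilon<1/2$. We may also assume that $m$ exceeds a constant that depends on $\epsilon$ and on the constant in the $O$-notation, since smaller formulas can be solved by brute force. Let $L=\lceil(5/\epsilon)\log_2m\rceil$. Then $R\ge5m$ and $R^\epsilon\ge m^5$, while $R$ is polynomial in $m$. By Lemma~\ref{lem:size} the reduction runs in polynomial time. Observation~\ref{obs:compare} and Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\begin{align*}
\dist(P)\le\dil(P)&\le30m^2R&&\text{if $\phi$ is satisfiable,}\\
\dil(P)\ge\dist(P)&\ge R^2/4&&\text{otherwise.}
\end{align*}
The ratio between the two bounds is $R/(120m^2)$. On the other hand,
\begin{equation}\label{eq:gap}
n^{1/2-\epsilon}=O\!\left(\sqrt{m^3L}\cdot R^{1-2\epsilon}\right)=O\!\left(\frac{\sqrt{m^3L}}{m^{10}}\cdot R\right)<\frac{R}{120m^2}
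\end{equation}
for sufficiently large $m$. An $n^{1/2-\epsilon}$-approximation of either value would therefore decide whether $\phi$ is satisfiable.

For the second statement, note that for a satisfiable formula
\begin{equation*}
\dist(P)^{2-\epsilon}\le900m^4R^{2-\epsilon}\le900R^2/m.
\end{equation*}
An algorithm with the stated guarantee would thus return a tree with distortion less than $R^2/4$ if and only if $\phi$ is satisfiable.
\end{proof}

\section{Graphs with additional edges}\label{sec:edges}

We now allow the solution to contain cycles. Let $P_0$ be the point set from Section~\ref{sec:hardness} and let $n_0=|P_0|$. Its diameter is at most $W+2+h\le2W$. For an integer $N\ge1$, let $P_N$ be the union of $N$ copies of $P_0$, where the $i$-th copy is shifted to the right by $i\Lambda$ with $\Lambda=R^2W$. Two points whose copies are $r\ge1$ positions apart have distance at least $r\Lambda-2W\ge r\Lambda/2$.

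\begin{lemma}\label{lem:copies}
If $\phi$ is satisfiable, then $\dil(P_N)\le30m^2R$. Otherwise every connected graph on $P_N$ with fewer than $Nn_0-1+N$ edges has dilation at least $R^2/4$.
\end{lemma}

\begin{proof}
Let $\phi$ be satisfiable. We use the tree from Lemma~\ref{lem:upper} in every copy and join the points $s$ of consecutive copies. Pairs within one copy are stretched by at most $30m^2R$. Two points whose copies are $r\ge1$ positions apart have tree distance at most $r\Lambda+22KR=r\Lambda+11W\le2r\Lambda$, so they are stretched by at most $4$.

Now let $\phi$ be unsatisfiable and let $H$ be a connected graph on $P_N$ with dilation less than $R^2/4$. A shortest path between two points of the same copy is shorter than $(R^2/4)\cdot2W=\Lambda/2$, and so it cannot leave this copy. Hence every copy induces a connected subgraph with dilation less than $R^2/4$. By Lemma~\ref{lem:lower} this subgraph is not a tree, so it has at least $n_0$ edges. At least $N-1$ further edges are needed to connect the copies. Thus $H$ has at least $Nn_0+N-1$ edges.
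\end{proof}

\ThmEdges*

\begin{proof}
We may assume that $\epsilon<(1-\gamma)/2$. We construct $P_0$ as in the proof of Theorem~\ref{thm:trees} with $\epsilon/2$ in place of $\epsilon$, and we set $N=\lfloor n_0^{\gamma/(1-\gamma)}\rfloor+1$. The set $P_N$ has $n=Nn_0\le2n_0^{1/(1-\gamma)}$ points and can be computed in polynomial time.

From $N^{1-\gamma}>n_0^\gamma$ we obtain $N>n^\gamma$. So Lemma~\ref{lem:copies} applies to all graphs with at most $n-1+n^\gamma$ edges. By \eqref{eq:gap}, the ratio between its two bounds is
\begin{equation*}
\frac{R}{120m^2}>n_0^{1/2-\epsilon/2}\ge(n/2)^{(1-\gamma)/2-\epsilon/2}\ge n^{(1-\gamma)/2-\epsilon}
\end{equation*}
for sufficiently large $m$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agarwala1999approximability}
R.~Agarwala, V.~Bafna, M.~Farach, M.~Paterson, and M.~Thorup.
On the approximability of numerical taxonomy (fitting distances by tree metrics).
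\emph{SIAM Journal on Computing}, 28(3), 1999.

\bibitem{aronov2008sparse}
B.~Aronov, M.~de~Berg, O.~Cheong, J.~Gudmundsson, H.~Haverkort, M.~Smid, and A.~Vigneron.
Sparse geometric graphs with small dilation.
\emph{Computational Geometry}, 40(3), 2008.

\bibitem{badoiu2005low}
M.~B\u{a}doiu, J.~Chuzhoy, P.~Indyk, and A.~Sidiropoulos.
Low-distortion embeddings of general metrics into the line.
In \emph{Proceedings of STOC}, 2005.

\bibitem{badoiu2007approximation}
M.~B\u{a}doiu, P.~Indyk, and A.~Sidiropoulos.
Approximation algorithms for embedding general metrics into trees.
In \emph{Proceedings of SODA}, 2007.

\bibitem{deberg2026sublinear}
S.~de~Berg, J.~Conradi, P.~Kramer, A.~Nusser, and S.~Wong.
A sublinear approximation algorithm for minimum dilation trees in the plane.
arXiv:2609.08990, 2026.

\bibitem{cheong2008computing}
O.~Cheong, H.~Haverkort, and M.~Lee.
Computing a minimum-dilation spanning tree is NP-hard.
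\emph{Computational Geometry}, 41(3), 2008.

\bibitem{chepoi2012constant}
V.~Chepoi, F.~F. Dragan, I.~Newman, Y.~Rabinovich, and Y.~Vax\`es.
Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs.
\emph{Discrete \& Computational Geometry}, 47(1), 2012.

\bibitem{cohen2021fitting}
V.~Cohen-Addad, D.~Das, E.~Kipouridis, N.~Parotsidis, and M.~Thorup.
Fitting distances by tree metrics minimizing the total error within a constant factor.
In \emph{Proceedings of FOCS}, 2021.

\bibitem{dragan2025graph}
F.~F. Dragan.
Graph parameters that are coarsely equivalent to tree-length.
arXiv:2502.00951, 2025.

\bibitem{drexler2024connected}
L.~Drexler, J.~Eube, K.~Luo, D.~Reineccius, H.~R\"oglin, M.~Schmidt, and J.~Wargalla.
Connected $k$-center and $k$-diameter clustering.
\emph{Algorithmica}, 86, 2024.

\bibitem{emek2008approximating}
Y.~Emek and D.~Peleg.
Approximating minimum max-stretch spanning trees on unweighted graphs.
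\emph{SIAM Journal on Computing}, 38(5), 2008.

\bibitem{eppstein2000spanning}
D.~Eppstein.
Spanning trees and spanners.
In \emph{Handbook of Computational Geometry}. Elsevier, 2000.

\bibitem{eube2025new}
J.~Eube and H.~R\"oglin.
New algorithms and hardness results for connected clustering.
arXiv:2511.19085, 2025.

\bibitem{farach1995robust}
M.~Farach, S.~Kannan, and T.~Warnow.
A robust model for finding optimal evolutionary trees.
\emph{Algorithmica}, 13, 1995.

\bibitem{gabow1976two}
H.~N. Gabow, S.~N. Maheshwari, and L.~J. Osterweil.
On two problems in the generation of program test paths.
\emph{IEEE Transactions on Software Engineering}, 2(3), 1976.

\bibitem{ge2008joint}
R.~Ge, M.~Ester, B.~J. Gao, Z.~Hu, B.~Bhattacharya, and B.~Ben-Moshe.
Joint cluster analysis of attribute data and relationship data: The connected $k$-center problem, algorithms and applications.
\emph{ACM Transactions on Knowledge Discovery from Data}, 2(2), 2008.

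\bibitem{giannopoulos2010computing}
P.~Giannopoulos, R.~Klein, C.~Knauer, M.~Kutz, and D.~Marx.
Computing geometric minimum-dilation graphs is NP-hard.
\emph{International Journal of Computational Geometry \& Applications}, 20(2), 2010.

\bibitem{gupta2001steiner}
A.~Gupta.
Steiner points in tree metrics don't (really) help.
In \emph{Proceedings of SODA}, 2001.

\bibitem{liebchen2008zoo}
C.~Liebchen and G.~W\"unsch.
The zoo of tree spanner problems.
\emph{Discrete Applied Mathematics}, 156(5), 2008.

\bibitem{matousek2010inapproximability}
J.~Matou\v{s}ek and A.~Sidiropoulos.
Inapproximability for metric embeddings into $\mathbb{R}^d$.
\emph{Transactions of the American Mathematical Society}, 362(12), 2010.

\bibitem{mcshane1934extension}
E.~J. McShane.
Extension of range of functions.
\emph{Bulletin of the American Mathematical Society}, 40(12), 1934.

\bibitem{nayyeri2019viewing}
A.~Nayyeri and B.~Raichel.
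Viewing the rings of a tree: Minimum distortion embeddings into trees.
In \emph{Proceedings of SODA}, 2019.

\bibitem{rabinovich1998lower}
Y.~Rabinovich and R.~Raz.
Lower bounds on the distortion of embedding finite metric spaces in graphs.
\emph{Discrete \& Computational Geometry}, 19(1), 1998.

\end{thebibliography}

\end{document}
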